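\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assS}{Assumption S}
\newtheorem*{assL}{Assumption L}
\newtheorem*{assP}{Assumption P}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Y}{\mathbb Y}
\newcommand{\BY}{\mathbf Y}
\newcommand{\MF}{\mathcal F}
\newcommand{\MC}{\mathcal C}
\newcommand{\MT}{\mathcal T}
\newcommand{\MN}{\mathcal N}
\newcommand{\vs}{\varsigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\title{Superposition and uniqueness for the rough filtering equations}
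\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize uniqueness for the rough Zakai and Kushner--Stratonovich equations driven by an $\alpha$-H\"older observation rough path. The drift and diffusion coefficients of the signal are bounded and measurable, and may degenerate. The coefficients of the rough path need $\gamma>1/\alpha-1$ derivatives. We prove that every measure-valued solution is the filter of some weak solution of the rough signal equation. It follows that uniqueness for the filtering equations is equivalent to uniqueness in law for the signal. Both statements fail at $\gamma=1/\alpha-1$. With two more derivatives they hold for signals in a Hilbert space. Finally, in a correlated diffusion model with Lipschitz drift and diffusion coefficients, $1+\eps$ derivatives on the remaining coefficients give existence and uniqueness for almost every observation path.
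\end{abstract}

\tableofcontents

\section{Introduction}

We study uniqueness for the equations of nonlinear filtering when the observation is one deterministic $\alpha$-H\"older rough path $\BY$, with $\alpha\in(1/3,1/2]$. In the form given by Bugini, Friz, L\^e and Zhang \cite{BFLZ25}, the rough Zakai and Kushner--Stratonovich equations read
\begin{align}
d\mu_t(\varphi)&=\mu_t(A_t\varphi)\,dt+\mu_t(\Gamma_t\varphi)\,d\BY_t,\label{Z}\\
d\vs_t(\varphi)&=\vs_t(A_t\varphi)\,dt+\big(\vs_t(\Gamma_t\varphi)-\vs_t(\varphi)\vs_t(h_t)\big)\big(d\BY_t-\dot{[\BY]}_t\,\vs_t(h_t^\top)\,dt\big).\label{KS}
\end{align}
Here $\Gamma\varphi=D\varphi\,f+h\varphi$, and $A$ is a second order operator. They belong to a signal $X$ and a likelihood $Z$ which solve the rough stochastic differential equations \cite{FHL21}
\begin{equation}\label{XZ}
dX_t=b_t(X_t)\,dt+\sigma_t(X_t)\,dB_t+f_t(X_t)\,d\BY_t,\qquad dZ_t=Z_th_t(X_t)\,d\BY_t .
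\end{equation}
Solutions of \eqref{Z} and \eqref{KS} are produced by the Kallianpur--Striebel formula
\begin{equation}\label{rep}
\mu_t(\varphi)=\E[\varphi(X_t)Z_t],\qquad \vs_t=\mu_t/\mu_t(1).
\end{equation}
The question is whether there are any others.

The usual answer comes from duality with a smooth solution of a backward equation. For the stochastic equations with observation-dependent coefficients this was carried out by Crisan--Pardoux \cite{CP24}, with a number of derivatives that grows with the dimension; see also \cite{XXY26} for unbounded coefficients. Rough versions of the method appear in \cite{DFS17,BDFT21,BFS25}. The closest result to ours is \cite[Theorem 3.11]{BFLZ25}. It gives uniqueness for \eqref{Z}, among solutions with an extra H\"older property in time, when $b,\sigma\in\MC^3_b$ and $f,h$ have more than $2+1/\alpha$ derivatives. Infinite-dimensional signals are left open there. Irregular drifts have been treated for rough continuity equations \cite{GLN25}. For the signal equation alone, weak solutions are studied in \cite{FHL21,Hub26} and, for Young drivers, in \cite{BCLL26}.

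{\em Without a rough driver}, there is an alternative to duality which needs no smoothness. By the superposition principle \cite{AGS08,Fig08,Tre16}, every probability solution of a Fokker--Planck equation with bounded coefficients consists of the marginals of a diffusion. The filtered martingale problem of Kurtz--Ocone \cite{KO88} and the results of \cite{LSZ23} play this role for stochastic equations. They rely on the martingale property of the driving noise, and so do not apply to an individual observation path.

\medskip
{\em Contributions of this article.} Let $b,\sigma$ be bounded and Borel, and let $f,h$ be controlled by $Y$ with $\gamma>1/\alpha-1$ bounded derivatives.
\begin{itemize}
\item The solutions of \eqref{Z} and \eqref{KS} are exactly the curves \eqref{rep} obtained from weak solutions of \eqref{XZ} (Theorems \ref{thm:sup} and \ref{thm:KS}).
\item Uniqueness for all initial data holds for either filtering equation if and only if the signal is unique in law (Theorem \ref{thm:uni}). Corollary \ref{cor} lists sufficient conditions.
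\item With two more derivatives on $f,h$, which is still one fewer than in \cite{BFLZ25}, both results hold for signals in a separable Hilbert space.
\item For $\alpha<1/2$, both results fail at $\gamma=1/\alpha-1$ (Theorem \ref{thm:sharp}).
\item In a finite-dimensional stochastic model with Lipschitz $b,\sigma$ and $f,h\in\MC^{1+\eps}_b$, for almost every observation path the rough filtering equations have exactly one solution, which is the classical filter (Theorem \ref{thm:ae}). A statement for all rough paths would need $1/\alpha\ge2$ derivatives, already when $b,\sigma,h$ vanish \cite{Dav08}.
\end{itemize}

We reach the classical superposition principle through a change of variables, in the spirit of Clark's gauge transformation \cite{Cla78} and the flow transformation of \cite{CDFO13}. At our regularity $f$ need not generate a flow. We work instead with Davie's one-step maps \cite{Dav08}, viewed as an almost flow \cite{Bai15,BL19}, and use a dyadic midpoint rule modelled on Lyons--Victoir \cite{LV07}. The last result extends to the filtering equations Davie's almost sure uniqueness theorem \cite[Section 4]{Dav08}. It uses the flow comparison of Davie and Shaposhnikov \cite{Sha16}; see \cite{HL26} for recent work on that question for differential equations.

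Our coefficients are bounded, so unbounded operators in the signal dynamics are not covered. We do not know whether the two extra derivatives in infinite dimension are necessary, and we do not address stability.

\section{Notation}

The state space $E$ is a separable Hilbert space of dimension $d_X\le\infty$. The Brownian motion $B$ has dimension $d_B\le\infty$, and $\sigma$ is measured in Hilbert--Schmidt norm. The finite nonnegative Borel measures $\mathcal M_F(E)$ and the probability measures $\mathcal P(E)$ carry the weak topology.

For $r=N+\theta$ with $N\in\mathbb N_0$ and $\theta\in(0,1]$, the norm $|u|_r$ of $\MC^r_b$ is the sum of the supremum norms of $u,\dots,D^Nu$ and the $\theta$-H\"older seminorm of $D^Nu$. Thus $\MC^1_b$ consists of the bounded Lipschitz functions. The supremum norm is $|\cdot|_0$. We use the interpolation inequality $|u|_{r'}\lesssim|u|_0^{1-r'/r}|u|_r^{r'/r}$ for $r'<r$. If $d_X<\infty$, then $J_\ell$ denotes convolution at scale $\ell$ with a smooth compactly supported kernel of integral one whose moments of orders one to three vanish. It satisfies
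\begin{equation}\label{moll}
|u-J_\ell u|_{r'}\lesssim\ell^{r-r'}|u|_r,\qquad |J_\ell u|_r\lesssim\ell^{r'-r}|u|_{r'},\qquad 0\le r'\le r\le3 .
\end{equation}
Weak convergence is uniform on bounded equicontinuous families of functions. Hence a weakly continuous curve $\mu:[0,T]\to\mathcal M_F(E)$ satisfies, for every $r>0$,
\begin{equation}\label{W}
\sup_{|\psi|_r\le1}|\mu_t(\psi)-\mu_s(\psi)|\to0\quad\text{as }t-s\to0 .
\end{equation}

We write $\delta Y_{s,t}=Y_t-Y_s$ and sum over repeated indices $\kappa,\lambda\in\{1,\dots,d_Y\}$. Throughout, $\BY=(Y,\Y)$ is an $\alpha$-H\"older rough path over $\R^{d_Y}$ on $[0,T]$, with $\alpha\in(1/3,1/2]$; see \cite{FH20}. Its bracket, given by $\delta[\BY]^{\kappa\lambda}=\delta Y^\kappa\delta Y^\lambda-\Y^{\kappa\lambda}-\Y^{\lambda\kappa}$, is assumed Lipschitz in time. For $s\le t$ we abbreviate
\[
\ell=|t-s|^\alpha,\qquad\text{so that}\quad|\delta Y_{s,t}|\lesssim\ell,\quad|\Y_{s,t}|+|\delta[\BY]_{s,t}|+|t-s|\lesssim\ell^2 .
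\]
The symbols $O(\cdot)$ and $o(t-s)$ are uniform in $s$, $t$ and the space variable.

\section{Rough filtering with measurable coefficients}

\subsection{Dynamics of signal and likelihood}

Write $F=(f,h)$, so that $F_{t,\kappa}$ maps $E$ to $E\times\R$. The following is in force throughout this section.

\begin{assS}
\leavevmode
\begin{enumerate}[(i)]
\item The functions $b,\sigma$ are bounded and Borel on $[0,T]\times E$.
\item There are $\gamma\in(1/\alpha-1,2]$ and $F'=(f',h')$ such that, for $s\le t$,
\begin{gather*}
|F_t|_\gamma+|F'_t|_{\gamma-1}\lesssim1,\qquad|DF_t-DF_s|_0+|F'_t-F'_s|_0\lesssim\ell^{\gamma-1},\\
|F_{t,\lambda}-F_{s,\lambda}-F'_{s,\lambda\kappa}\delta Y^\kappa_{s,t}|_0\lesssim\ell^\gamma .
\end{gather*}
\item If $d_X=\infty$, then also $|F_t|_{\gamma+2}+|F'_t|_{\gamma+1}\lesssim1$.
\end{enumerate}
\end{assS}

The controlled fields $\mathscr D^{2\alpha}_Y\MC^2_b$ of \cite{BFLZ25} satisfy (ii). Put $F^{(2)}_{\kappa\lambda}=DF_\lambda\,f_\kappa+F'_{\lambda\kappa}$ and define the one-step maps
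\begin{align*}
\Phi_{s,t}&=\id+f_{s,\kappa}\delta Y^\kappa_{s,t}+f^{(2)}_{s,\kappa\lambda}\Y^{\kappa\lambda}_{s,t},\\
H_{s,t}&=h_{s,\kappa}\delta Y^\kappa_{s,t}+h^{(2)}_{s,\kappa\lambda}\Y^{\kappa\lambda}_{s,t}-\tfrac12h_{s,\kappa}h_{s,\lambda}\delta[\BY]^{\kappa\lambda}_{s,t}.
\end{align*}
On $E\times\R$ we set $\hat\Phi_{s,t}(x,z)=(\Phi_{s,t}(x),z+H_{s,t}(x))$. The coordinate $z$ will carry $\log Z$.

For $\MF_t$-measurable random variables $R_{s,t}$, $t_0\le s\le t\le T$, put
\[
\MN_{s,t}(R)=\E|R_{s,t}|^2+\E\big|\E[R_{s,t}\mid\MF_s]\big| .
\]
We call $R$ \emph{negligible} if $\MN_{s,t}(R)=o(t-s)$. We call it \emph{weakly negligible} if the sums of $\MN_{s,t}(R)$ over the dyadic partitions of $[t_0,T]$ tend to zero. Both properties are stable under addition. Splitting off the conditional means and using orthogonality gives, for any partition $\pi$,
\begin{equation}\label{sum}
\E\Big|\sum_{[s,t]\in\pi}R_{s,t}\Big|\le\Big(\sum_{[s,t]\in\pi}\MN_{s,t}(R)\Big)^{1/2}+\sum_{[s,t]\in\pi}\MN_{s,t}(R).
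\end{equation}
In particular, a continuous adapted process with weakly negligible increments is constant.

\begin{definition}\label{def:weak}
A \emph{weak solution} of the signal equation on $[t_0,T]$ is a continuous adapted process $X$, on some filtered probability space with a Brownian motion $B$, such that
\[
X^\natural_{s,t}=X_t-\Phi_{s,t}(X_s)-\int_s^tb_r(X_r)\,dr-\int_s^t\sigma_r(X_r)\,dB_r
\]
is negligible. A \emph{likelihood} of $X$ is a positive continuous adapted process $Z$ with $Z_{t_0}=1$ such that $\delta(\log Z)_{s,t}-H_{s,t}(X_s)$ is negligible.
\end{definition}

The processes of \cite[Theorem 3.1]{BFLZ25} are of this kind: their remainders have $L^2$-norm $O(\ell^2)$ and conditional mean $o(t-s)$.

\subsection{A change of variables}

\begin{lemma}\label{lem:af}
For $s\le u\le t$ we have $|\hat\Phi_{u,t}\circ\hat\Phi_{s,u}-\hat\Phi_{s,t}|_0\lesssim\ell^{1+\gamma}$. This uses only part (ii) of Assumption S.
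\end{lemma}

\begin{proof}
Let $y=\Phi_{s,u}(x)=x+f_{s,\kappa}(x)\delta Y^\kappa_{s,u}+O(\ell^2)$. By (ii) and Taylor's formula,
\[
F_{u,\lambda}(y)=F_{s,\lambda}(x)+F^{(2)}_{s,\kappa\lambda}(x)\delta Y^\kappa_{s,u}+O(\ell^\gamma),\qquad F^{(2)}_u(y)=F^{(2)}_s(x)+O(\ell^{\gamma-1}).
\]
Insert these into $\hat\Phi_{u,t}$ and use Chen's relation $\Y^{\kappa\lambda}_{s,t}=\Y^{\kappa\lambda}_{s,u}+\Y^{\kappa\lambda}_{u,t}+\delta Y^\kappa_{s,u}\delta Y^\lambda_{u,t}$. The bracket terms add up with error $O(\ell^3)$, because $h_u(y)=h_s(x)+O(\ell)$.
\end{proof}

\begin{proposition}\label{prop:nf}
There are $q_0\in(1/\alpha,3)$ and $\eps\in(0,q_0-2]$, depending only on $\alpha$ and $\gamma$, with the following property. There exist maps $\hat\Psi_t(x,z)=(\Psi_t(x),z+w_t(x))$ with $\hat\Psi_0=\id$, and a Borel map $\hat g=(g,c):[0,T]\times E\to E\times\R$, such that
\begin{gather}
|\hat\Psi_t-\id|_{q_0}\le\tfrac12,\qquad|\hat\Psi_t-\hat\Psi_s|_2\lesssim|t-s|^\eps,\qquad|\hat g_t|_\eps\lesssim1,\label{nf1}\\
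\hat\Psi_t\circ\hat\Phi_{s,t}=\hat\Psi_s+\int_s^t\hat g_r\,dr+O(|t-s|^{1+\eps}).\label{nf2}
\end{gather}
\end{proposition}

\begin{proof}
Fix $q_0\in(1/\alpha,1+\gamma)$. If $d_X=\infty$, put $\phi_{s,t}=\hat\Phi_{s,t}$. If $d_X<\infty$, put $\phi_{s,t}=\id+J_\ell(\hat\Phi_{s,t}-\id)$. In both cases
\begin{equation}\label{phi}
|\phi_{s,t}-\id|_{q_0}\lesssim\ell^{1+\gamma-q_0},\qquad|\phi_{s,t}-\hat\Phi_{s,t}|_0\lesssim\ell^{1+\gamma}.
\end{equation}
In the first case this follows from (iii). In the second it follows from \eqref{moll}, since $\hat\Phi_{s,t}-\id$ is the sum of a term of size $\ell$ in $\MC_b^\gamma$ and a term of size $\ell^2$ in $\MC_b^{\gamma-1}$.

By \eqref{phi} and Lemma \ref{lem:af}, the defect $\phi_{u,t}\circ\phi_{s,u}-\phi_{s,t}$ is $O(\ell^{1+\gamma})$ in supremum norm. It is also bounded in $\MC^1_b$. Its $\MC^\theta_b$-norm is therefore $O(\ell^{(1+\gamma)(1-\theta)})$, and we choose $\theta>0$ with $\alpha(1+\gamma)(1-\theta)>1$.

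Lemma \ref{lem:mid} now provides $\hat\Psi$ and $\hat g$. They have the stated form because $\phi_{s,t}-\id$ does not depend on $z$. The time regularity in \eqref{nf1} follows by interpolation, as $q_0>2$. Finally, \eqref{phi} lets us replace $\phi$ by $\hat\Phi$ in the conclusion of that lemma, which gives \eqref{nf2}.
\end{proof}

Let $L_t\varphi=D\varphi\,b_t+\frac12\sum_jD^2\varphi(\sigma_{t,j},\sigma_{t,j})$, where $\sigma_{t,j}$ are the columns of $\sigma_t$. By \eqref{nf1} each $\Psi_t$ is a diffeomorphism. We define bounded Borel coefficients by
\begin{equation}\label{coef}
\tilde b\circ\Psi=g+L\Psi,\qquad\tilde\sigma\circ\Psi=D\Psi\,\sigma,\qquad\tilde c\circ\Psi=c+Lw,\qquad\tilde e\circ\Psi=\sigma^\top\nabla w .
\end{equation}

\begin{proposition}\label{prop:sig}
Let $X$ be continuous and adapted on $[t_0,T]$. The following are equivalent: $X$ is a weak solution; $X^\natural$ is weakly negligible; $\xi_t=\Psi_t(X_t)$ solves the It\^o equation
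\begin{equation}\label{ito}
d\xi_t=\tilde b_t(\xi_t)\,dt+\tilde\sigma_t(\xi_t)\,dB_t .
\end{equation}
In this case $X$ has exactly one likelihood. It is determined by
\begin{equation}\label{zeta}
\zeta_t:=\log Z_t+w_t(X_t),\qquad d\zeta_t=\tilde c_t(\xi_t)\,dt+\tilde e_t(\xi_t)\cdot dB_t ,
\end{equation}
and weak negligibility suffices in its definition.
\end{proposition}

\begin{proof}
Let $Z$ be positive, continuous and adapted. Put $\hat X=(X,\log Z)$ and
\[
S=\Big(\int b(X)\,dr+\int\sigma(X)\,dB,\ 0\Big),\qquad N=\int(\tilde b,\tilde c)(\xi)\,dr+\int(\tilde\sigma,\tilde e^\top)(\xi)\,dB .
\]
Fix $s\le t$ and let $V_r=\hat\Phi_{s,t}(\hat X_s)+\delta S_{s,r}$ for $r\in[s,t]$. Then $R_{s,t}=\hat X_t-V_t$ is the pair of remainders in Definition \ref{def:weak}.

Apply It\^o's formula to $r\mapsto\hat\Psi_t(V_r)$, and apply \eqref{nf2} to its initial value. Up to $O(|t-s|^{1+\eps})$, this expresses $\hat\Psi_t(V_t)-\hat\Psi_s(\hat X_s)$ by the integrals that make up $\delta N_{s,t}$, with two changes. The term $\hat g_r(X_r)$ becomes $\hat g_r(X_s)$, and $D^k\hat\Psi_r(\hat X_r)$ becomes $D^k\hat\Psi_t(V_r)$ for $k=1,2$. By \eqref{nf1}, the integrands thereby change by at most a constant times
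\[
\min\big(1,\ \ell+\text{modulus of continuity of $(X,S)$ at }t-s\big)^\eps .
\]
This tends to zero in $L^2$ by dominated convergence. So the error in the $dr$-integrals is $o(t-s)$ in $L^2$. The error in the $dB$-integral has conditional mean zero and second moment $o(t-s)$. Consequently
\begin{equation}\label{Rprime}
R'_{s,t}:=\hat\Psi_t(\hat X_t)-\hat\Psi_t(V_t)=\delta\big(\hat\Psi(\hat X)-N\big)_{s,t}+\text{a negligible term}.
\end{equation}

On the other hand, $\frac12|R_{s,t}|\le|R'_{s,t}|\le\frac32|R_{s,t}|$, and
\[
R'_{s,t}=D\hat\Psi_t(V_s)R_{s,t}+O\big(|R_{s,t}|^2+|R_{s,t}||\delta S_{s,t}|\big).
\]
The operator $D\hat\Psi_t(V_s)$ is $\MF_s$-measurable and within $\frac12$ of the identity, and $\E|\delta S_{s,t}|^2\lesssim t-s$. Hence
\[
\MN_{s,t}(R')\lesssim\MN_{s,t}(R)+\big((t-s)\MN_{s,t}(R)\big)^{1/2},
\]
and the same holds with $R$ and $R'$ exchanged. Thus $R$ is negligible if and only if $R'$ is. By the Cauchy--Schwarz inequality the same is true for weak negligibility. By \eqref{Rprime} and \eqref{sum}, either property is equivalent to $\hat\Psi(\hat X)-N$ being constant, that is, to \eqref{ito} and \eqref{zeta}.

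The same argument without the last coordinate proves the equivalence for $X$ alone. The claims about $Z$ then follow.
\end{proof}

\subsection{Rough Zakai equation in spaces of measures: superposition}

The operators in \eqref{Z}, with the time index suppressed, are
\begin{gather*}
\Gamma_\kappa\varphi=D\varphi\,f_\kappa+h_\kappa\varphi,\qquad\Gamma^{(2)}_{\kappa\lambda}\varphi=\Gamma_\kappa\Gamma_\lambda\varphi+D\varphi\,f'_{\lambda\kappa}+h'_{\lambda\kappa}\varphi,\\
A=L+\dot{[\BY]}^{\kappa\lambda}K_{\kappa\lambda},\qquad K_{\kappa\lambda}\varphi=\tfrac12D^2\varphi(f_\kappa,f_\lambda)+h_\lambda D\varphi\,f_\kappa .
\end{gather*}

\begin{definition}[Rough Zakai]\label{def:Z}
A solution of \eqref{Z} on $[t_0,T]$ is a weakly continuous curve $\mu$ in $\mathcal M_F(E)$ such that
\[
\mu^\natural_{s,t}(\varphi)=\mu_t(\varphi)-\mu_s(\varphi)-\int_s^t\mu_r(A_r\varphi)\,dr-\mu_s(\Gamma_{s,\kappa}\varphi)\delta Y^\kappa_{s,t}-\mu_s(\Gamma^{(2)}_{s,\kappa\lambda}\varphi)\Y^{\kappa\lambda}_{s,t}
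\]
is $o(t-s)$, uniformly on bounded subsets of $\MC^q_b$, for every $q\in(1/\alpha,3]$.
\end{definition}

\begin{remark}\label{rem:class}
For $d_X<\infty$ this class contains all solutions in the sense of \cite[Definition 3.6]{BFLZ25}. Those satisfy $|\mu^\natural_{s,t}(\varphi)|\lesssim\ell^3|\varphi|_3$ by \cite[Proposition 3.7]{BFLZ25}. We also have the trivial bound $|\mu^\natural_{s,t}(\varphi)|\lesssim|\varphi|_0+\ell|\varphi|_1+\ell^2|\varphi|_2$. Apply the first bound to $J_\ell\varphi$ and the second to $\varphi-J_\ell\varphi$. By \eqref{moll}, this gives $|\mu^\natural_{s,t}(\varphi)|\lesssim\ell^q|\varphi|_q$.
\end{remark}

\begin{lemma}\label{lem:T}
Let $\MT_{s,t}\varphi=e^{H_{s,t}}\,\varphi\circ\Phi_{s,t}$. In Definition \ref{def:Z} one may replace $\mu^\natural$ by
\[
\mu^\flat_{s,t}(\varphi)=\mu_t(\varphi)-\mu_s(\MT_{s,t}\varphi)-\int_s^t\mu_r(L_r\varphi)\,dr .
\]
\end{lemma}

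\begin{proof}
Expand $e^z\varphi(x)$ to second order. Up to $O(\ell^3)$, the quadratic term is $\frac12\Sigma_{\kappa\lambda}\delta Y^\kappa\delta Y^\lambda$, where
\[
\Sigma_{\kappa\lambda}=D^2\varphi(f_\kappa,f_\lambda)+h_\kappa D\varphi\,f_\lambda+h_\lambda D\varphi\,f_\kappa+h_\kappa h_\lambda\varphi .
\]
By symmetry it equals $\Sigma_{\kappa\lambda}(\Y^{\kappa\lambda}+\frac12\delta[\BY]^{\kappa\lambda})$. Also $\Gamma^{(2)}_{\kappa\lambda}\varphi=\Sigma_{\kappa\lambda}+D\varphi\,f^{(2)}_{\kappa\lambda}+h^{(2)}_{\kappa\lambda}\varphi$. Therefore
\begin{equation}\label{Texp}
\MT_{s,t}\varphi=\varphi+\Gamma_{s,\kappa}\varphi\,\delta Y^\kappa_{s,t}+\Gamma^{(2)}_{s,\kappa\lambda}\varphi\,\Y^{\kappa\lambda}_{s,t}+K_{s,\kappa\lambda}\varphi\,\delta[\BY]^{\kappa\lambda}_{s,t}+O(\ell^q|\varphi|_q).
\end{equation}
For $|\varphi|_q\le1$ and $r\in[s,t]$, the functions $K_r\varphi$ are bounded in $\MC_b^{q-2}$ and $|K_r\varphi-K_s\varphi|_0\lesssim\ell$. By \eqref{W}, $\mu_r(K_r\varphi)-\mu_s(K_s\varphi)\to0$ uniformly. Hence $\mu^\flat-\mu^\natural=o(t-s)$.
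\end{proof}

Put $U_t\psi=e^{w_t}\,\psi\circ\Psi_t$. By \eqref{nf1}, $U_t$ and $U_t^{-1}$ are bounded on $\MC^q_b$ for $q\le q_0$, uniformly in $t$. Define
\[
\tilde L\psi=\tfrac12\sum_jD^2\psi(\tilde\sigma_j,\tilde\sigma_j)+D\psi\,(\tilde b+\tilde\sigma\tilde e)+\big(\tilde c+\tfrac12|\tilde e|^2\big)\psi .
\]

\begin{proposition}\label{prop:Z}
A curve $\mu$ solves \eqref{Z} if and only if the curve $\rho_t(\psi)=\mu_t(U_t\psi)$ is weakly continuous and
\begin{equation}\label{FP}
\rho_t(\psi)-\rho_s(\psi)-\int_s^t\rho_r(\tilde L_r\psi)\,dr=0\qquad\text{for all }s\le t,\ \psi\in\MC^q_b,\ q>1/\alpha .
\end{equation}
\end{proposition}

\begin{proof}
For $\psi\in\MC^1_b$ the maps $t\mapsto U_t^{\pm1}\psi$ are continuous in supremum norm. So $\rho$ is weakly continuous if and only if $\mu$ is, and we assume this. It suffices to consider $q\in(1/\alpha,q_0]$.

Let $|\psi|_q\le1$ and $\Theta(x,z)=e^z\psi(x)$. Then $U_t\psi=\Theta\circ\hat\Psi_t(\cdot,0)$ and $\MT_{s,t}U_t\psi=\Theta\circ\hat\Psi_t\circ\hat\Phi_{s,t}(\cdot,0)$. By \eqref{nf1} and \eqref{nf2},
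\[
\MT_{s,t}U_t\psi=U_s\psi+\int_s^tG_r\psi\,dr+o(t-s),\qquad G_r\psi:=e^{w_r}\big(D\psi(\Psi_r)g_r+c_r\psi(\Psi_r)\big).
\]
The functions $G_r\psi$ are bounded in $\MC^\eps_b$, so $\mu_s(G_r\psi)=\mu_r(G_r\psi)+o(1)$ by \eqref{W}. Moreover $|L_r(U_t\psi-U_r\psi)|_0=o(1)$ by \eqref{nf1}. The chain rule and \eqref{coef} give $L_rU_r\psi+G_r\psi=U_r\tilde L_r\psi$. Inserting these facts into the definition of $\mu^\flat$, we find
\[
\rho_t(\psi)-\rho_s(\psi)-\int_s^t\rho_r(\tilde L_r\psi)\,dr=\mu^\flat_{s,t}(U_t\psi)+o(t-s),
\]
uniformly in $|\psi|_q\le1$. If $\mu$ solves \eqref{Z}, the left side is additive in $(s,t)$ and is $o(t-s)$, so it vanishes. Conversely, if it vanishes, take $\psi=U_t^{-1}\varphi$ and use Lemma \ref{lem:T}.
\end{proof}

Taking $\psi=1$ in \eqref{FP} shows that a solution starting from zero stays zero. By scaling we may therefore assume that initial measures are probabilities.

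\begin{theorem}[Superposition]\label{thm:sup}
Let Assumption S hold, and let $\mu$ be a curve on $[t_0,T]$ with $\mu_{t_0}\in\mathcal P(E)$. Then $\mu$ solves the rough Zakai equation if and only if there is a weak solution $X$, with likelihood $Z$, such that
\[
\mu_t(\varphi)=\E[\varphi(X_t)Z_t]\qquad\text{for all }t\in[t_0,T]\text{ and all bounded Borel }\varphi .
\]
\end{theorem}

\begin{proof}
Neither condition refers to $\hat\Psi$. We may thus shift time and assume $t_0=0$, where $\hat\Psi_0=\id$. In the variables of Propositions \ref{prop:sig} and \ref{prop:Z}, the formula reads
\begin{equation}\label{rep2}
\rho_t(\psi)=\E[e^{\zeta_t}\psi(\xi_t)] .
\end{equation}

Suppose that $X$ is a weak solution. The coefficients in \eqref{zeta} are bounded, so $\sup_te^{\zeta_t}$ has all moments. The curve \eqref{rep2} is then weakly continuous, and it satisfies \eqref{FP} by It\^o's formula. So $\mu$ solves \eqref{Z}.

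Conversely, let $\mu$ solve \eqref{Z}, so that $\rho$ satisfies \eqref{FP}. By Lemma \ref{lem:FK} there are a probability $\mathbb Q$, a Brownian motion $W$ and a process $\xi$ with
\[
d\xi=(\tilde b+\tilde\sigma\tilde e)(\xi)\,dt+\tilde\sigma(\xi)\,dW,\qquad\rho_t(\psi)=\E^{\mathbb Q}\Big[\psi(\xi_t)\exp\int_0^t\big(\tilde c+\tfrac12|\tilde e|^2\big)(\xi)\,dr\Big].
\]
By Girsanov's theorem, $B=W+\int\tilde e(\xi)\,dr$ is a Brownian motion under an equivalent probability $\PP$. The density of $\mathbb Q$ with respect to $\PP$ on $\MF_t$ is $\exp(\int_0^t\tilde e\cdot dB-\frac12\int_0^t|\tilde e|^2dr)$. Under $\PP$, therefore, $\xi$ solves \eqref{ito} and \eqref{rep2} holds. By Proposition \ref{prop:sig}, $X_t=\Psi_t^{-1}(\xi_t)$ is the required weak solution.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}[Uniqueness]\label{thm:uni}
Under Assumption S the following are equivalent.
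\begin{enumerate}[(a)]
\item For every $t_0$ and $\nu\in\mathcal P(E)$, the rough Zakai equation on $[t_0,T]$ has at most one solution starting from $\nu$.
\item For every $t_0$ and $x\in E$, all weak solutions with $X_{t_0}=x$ have the same law.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that the law of $X$ determines the law of $(X,Z)$. By \eqref{coef},
\[
\tilde e_t(\xi_t)\cdot dB_t=D(w_t\circ\Psi_t^{-1})(\xi_t)\,\big(d\xi_t-\tilde b_t(\xi_t)\,dt\big).
\]
The integrand on the right is continuous, so its integral is a limit in probability of Riemann sums. Hence $Z_t$ is a limit in probability of fixed Borel functions of the path $X$. This proves the claim, both under $\PP$ and under any equivalent finite measure.

Assume (b). Conditioning \eqref{ito} on its initial value shows that uniqueness in law holds for every initial law. So the law of $(X,Z)$ is unique, and (a) follows from Theorem \ref{thm:sup}.

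Assume (a). We adapt the argument of \cite[Theorem 4.4.2]{EK86}. Take two weak solutions from $(t_0,x)$ and times $t_0<\dots<t_n=T$. We claim that
\[
M_k=Z_{t_k}\prod_{j\le k}\varphi_j(X_{t_j})
\]
has the same expectation for both solutions, for all bounded Borel $\varphi_j$. By linearity we may take $\varphi_j\ge1$. The case $k=0$ is clear.

Suppose the claim holds for $k$, and reweight each probability by $M_k/\E M_k$. This density is $\MF_{t_k}$-measurable. Hence $B$ remains a Brownian motion after $t_k$, and \eqref{ito} and \eqref{zeta} remain valid there. We obtain two weak solutions on $[t_k,T]$, with likelihoods $Z/Z_{t_k}$. By the induction hypothesis they have the same initial law. By Theorem \ref{thm:sup} and (a), their curves \eqref{rep} agree at $t_{k+1}$. This is the claim for $k+1$.

It follows that the law of $X$ under $Z_T\PP$ is the same for both solutions. By the first paragraph, so is the law of $(X,Z)$. Dividing by $Z_T$ gives (b).
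\end{proof}

Existence and uniqueness theorems for the It\^o equation \eqref{ito} now transfer to \eqref{Z}. For degenerate $\sigma$ we use one more derivative on $f$, and none on $h$.

\begin{assL}
The pair $(Df,Df')$ also satisfies the bounds of Assumption S(ii). If $d_X=\infty$, then $|f_t|_4+|f'_t|_3\lesssim1$.
\end{assL}

\begin{corollary}\label{cor}
Let Assumption S hold. If $d_X<\infty$ and $b,\sigma$ are continuous in $x$, then \eqref{Z} has a solution for every initial time and law. It has exactly one solution in each of the following cases.
\begin{enumerate}[(1)]
\item $d_X<\infty$, and $\sigma\sigma^\top$ is uniformly elliptic and continuous in $x$, uniformly in $t$.
\item $d_X\le\infty$, Assumption L holds, and $b,\sigma$ are Lipschitz in $x$, uniformly in $t$.
\item $d_X=1$, Assumption L holds, and $b,\sigma\sigma^\top$ are Lipschitz in $x$, uniformly in $t$.
\end{enumerate}
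\end{corollary}

\begin{proof}
Continuity and ellipticity pass to $\tilde b,\tilde\sigma$ by \eqref{nf1} and \eqref{coef}. The first assertion and (1) then follow from the existence and uniqueness theorems of Stroock--Varadhan \cite[Theorems 6.1.7 and 7.2.1]{SV79}.

For (2) and (3), note that weak solutions $X$ depend neither on $h$ nor on the choice of $\Psi$. We set $h=0$ and construct a more regular $\Psi$. Following \cite{Dav08}, consider the field $(x,v)\mapsto(f(x),Df(x)\chi(v))$, where $\chi\in\MC^3_b$ is the identity on a large ball. It satisfies S(ii), and for $v$ in that ball its one-step map is $(\Phi_{s,t}(x),D\Phi_{s,t}(x)v)$. Lemma \ref{lem:af} thus gives
\[
|\Phi_{u,t}\circ\Phi_{s,u}-\Phi_{s,t}|_1\lesssim\ell^{1+\gamma}.
\]
Define $\phi$ from $\Phi$ as in Proposition \ref{prop:nf}. Assumption L improves \eqref{phi} to $|\phi_{s,t}-\id|_3\lesssim\ell^{\gamma-1}$ and $|\phi_{s,t}-\Phi_{s,t}|_1\lesssim\ell^{1+\gamma}$. By \eqref{comp2}, the displayed bound holds for $\phi$ as well.

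Lemma \ref{lem:mid} therefore applies with $q=3$ and $\theta=1$, so that $g_t$ and $D^2\Psi_t$ are uniformly Lipschitz. In case (2), equation \eqref{ito} then has Lipschitz coefficients. In case (3), $\tilde b$ is Lipschitz and $(\tilde\sigma\tilde\sigma^\top)^{1/2}$ is $\frac12$-H\"older, so the Yamada--Watanabe theorem \cite{YW71} applies. Theorems \ref{thm:sup} and \ref{thm:uni} finish the proof.
\end{proof}

\begin{remark}
The existence hypothesis of \cite{BFLZ25}, Assumption E there, implies case (2) with $\gamma=\beta-1$. In view of Remark \ref{rem:class}, Corollary \ref{cor} thus contains \cite[Theorem 3.11]{BFLZ25}.
\end{remark}

\subsection{Rough Kushner--Stratonovich equation}

Given $\vs_s\in\mathcal P(E)$ and a test function $\varphi$, write $\bar\varphi=\varphi-\vs_s(\varphi)$ and
\[
v_{s,\kappa}=\vs_s(\Gamma_{s,\kappa}\bar\varphi),\qquad v_{s,\kappa\lambda}=\vs_s(\Gamma^{(2)}_{s,\kappa\lambda}\bar\varphi)-v_{s,\kappa}\vs_s(h_{s,\lambda})-v_{s,\lambda}\vs_s(h_{s,\kappa}).
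\]

\begin{definition}[Rough Kushner--Stratonovich]
A solution of \eqref{KS} is a weakly continuous curve $\vs$ in $\mathcal P(E)$ such that, with the uniformity of Definition \ref{def:Z},
\[
\vs_t(\varphi)-\vs_s(\varphi)=\int_s^t\big(\vs_r(A_r\varphi)-v_{r,\kappa}\dot{[\BY]}^{\kappa\lambda}_r\vs_r(h_{r,\lambda})\big)dr+v_{s,\kappa}\delta Y^\kappa_{s,t}+v_{s,\kappa\lambda}\Y^{\kappa\lambda}_{s,t}+o(t-s).
\]
\end{definition}

This is the expansion of \cite[Section 3.5]{BFLZ25}. Its remainder is linear in $\varphi$, so the argument of Remark \ref{rem:class} applies again.

\begin{theorem}\label{thm:KS}
Under Assumption S, the map $\mu\mapsto\mu/\mu(1)$ is a bijection between the solutions of \eqref{Z} and of \eqref{KS} with a given initial law. Hence the solutions of \eqref{KS} are exactly the curves \eqref{rep}, and Theorem \ref{thm:uni} and Corollary \ref{cor} hold for \eqref{KS}.
\end{theorem}

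\begin{proof}
Expand $\vs_s(\MT_{s,t}\bar\varphi)/\vs_s(\MT_{s,t}1)$ using \eqref{Texp}. The only new term of order $\ell^2$ is
\[
-v_{s,\kappa}\vs_s(h_{s,\lambda})\delta Y^\kappa\delta Y^\lambda=-v_{s,\kappa}\vs_s(h_{s,\lambda})\big(\Y^{\kappa\lambda}+\Y^{\lambda\kappa}+\delta[\BY]^{\kappa\lambda}\big).
\]
By \eqref{W}, the defining expansion of \eqref{KS} is therefore equivalent to
\begin{equation}\label{bayes}
\vs_t(\varphi)=\frac{\vs_s(\MT_{s,t}\varphi)}{\vs_s(\MT_{s,t}1)}+\int_s^t\vs_r(L_r\varphi)\,dr+o(t-s).
\end{equation}
Let $\mu$ solve \eqref{Z}. Its mass $m_t=\mu_t(1)$ is continuous, and it is positive by Theorem \ref{thm:sup}. Lemma \ref{lem:T} shows that $\vs=\mu/m$ satisfies \eqref{bayes} and that
\begin{equation}\label{mass}
\delta(\log m)_{s,t}=\Xi_{s,t}+o(t-s),\qquad\Xi_{s,t}:=\log\vs_s(\MT_{s,t}1).
\end{equation}
Conversely, \eqref{bayes} and \eqref{mass} imply that $m\vs$ solves \eqref{Z}. It remains to show that, for each solution $\vs$ of \eqref{bayes}, there is exactly one $m$ with \eqref{mass} and $m_{t_0}=1$.

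Let $s\le u\le t$. The linear functional $\varphi\mapsto\vs_u(\varphi)-\vs_s(\MT_{s,u}\varphi)/\vs_s(\MT_{s,u}1)$ vanishes on constants. It is bounded by $2|\varphi|_0$, and by $C|u-s||\varphi|_{q_0}$ because of \eqref{bayes}. By \eqref{phi}, for some $\eps'>0$, the function $\MT_{u,t}1-1$ is the sum of a term of size $|t-s|^{\eps'}$ in $\MC_b^{q_0}$ and a term of size $|t-s|^{1+\eps'}$ in supremum norm. Hence
\[
\vs_s(\MT_{s,u}1)\,\vs_u(\MT_{u,t}1)=\vs_s(\MT_{s,u}\MT_{u,t}1)+O(|t-s|^{1+\eps'})=\vs_s(\MT_{s,t}1)+O(|t-s|^{1+\eps'}),
\]
where the last step is Lemma \ref{lem:af}. Thus $\Xi_{s,t}=O(\ell)$ and $\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}=O(|t-s|^{1+\eps'})$. The sewing lemma \cite[Lemma 4.2]{FH20} yields a unique $m$.
\end{proof}

\section{The critical regularity}

Let $\alpha\in(1/3,1/2)$ and $p=1/\alpha$. Since $p-1>1$, Definitions \ref{def:weak} and \ref{def:Z} still make sense for $f\in\MC_b^{p-1}$. Davie \cite{Dav08} showed that rough differential equations may then have no solution. We need a version of this phenomenon in which Riemann sums diverge slowly.

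\begin{lemma}\label{lem:div}
There are a geometric $\alpha$-H\"older rough path $\BY$ over $\R^2$ on $[0,1]$ with $Y_0=0$, a function $G\in\MC_b^{p-1}(\R)$, and partitions $\pi_n$ with mesh tending to zero, such that $S_{\pi_n}-\log n$ converges, where
\[
S_\pi=\sum_{[s,t]\in\pi}\big(G(Y^1_s)\delta Y^2_{s,t}+G'(Y^1_s)\Y^{12}_{s,t}\big).
\]
\end{lemma}

\begin{proof}
Starting from zero, we construct smooth paths $Y^{(n)}$, with their canonical lifts, and trigonometric polynomials $G_n$. Write $I_n=\int_0^1G_n(Y^{(n),1})\,dY^{(n),2}$.

Let $V=Y^{(n-1)}$, let $k$ be a large integer, and put $\omega=k^p/n$. Let $a$ be one of the functions $\cos(kV^1)$ and $\sin(kV^1)$, chosen so that $\int_0^1a^2\ge\frac12$. Set
\[
Y^{(n)}=V+y,\qquad y_t=k^{-1}(\sin\omega t,\ a_t\sin2\omega t).
\]
Below, $C$ depends only on $p$, and $C_V$ may depend on $V$. For large $k$ we have $|\dot a|\le C_Vk\le\omega$. With $e_n(\tau)=k^{-1}\min(1,\omega\tau)$, we claim that
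\begin{equation}\label{loops}
|\delta y_{s,t}|\le Ce_n(t-s),\qquad|\Y^{(n),12}_{s,t}-\Y^{(n-1),12}_{s,t}|\le Ce_n(t-s)^2+C_Vk^{-1}(t-s).
\end{equation}
The first bound is immediate. The two mixed integrals of $V$ and $y$ are at most $C_Vk^{-1}(t-s)$, one of them after integration by parts. If $\omega(t-s)\le1$, the integral $\int_s^t\delta y^1_{s,r}\,dy^2_r$ is estimated using $|\dot y|\le C\omega/k$. Otherwise we integrate by parts, using that $\sin u\cos2u$ has mean zero. This gives the bound $Ck^{-2}(1+|\dot a|_0(t-s))$ and proves \eqref{loops}.

The periodic function $e^{i\sin u}\cos2u$ has mean $j>0$, the value at $1$ of the Bessel function of order two. Another integration by parts shows that, as $k\to\infty$,
\[
m:=\int_0^1e^{ikY^{(n),1}}dY^{(n),2}=\frac{2\omega}k\Big(j\int_0^1e^{ikV^1}a\,dt+o(1)\Big).
\]
So $|m|\ge j\omega/(2k)$ for large $k$. Put $G_n(x)=G_{n-1}(x)+\operatorname{Re}\big(e^{ikx}/(nm)\big)$. The new coefficient has modulus at most $Ck^{1-p}$, and the new term contributes exactly $1/n$ to $I_n$.

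As $k\to\infty$, we have $G_n\to G_{n-1}$ in $\MC^1_b$ because $p>2$. By \eqref{loops}, $\BY^{(n)}\to\BY^{(n-1)}$ in the $\alpha'$-H\"older rough path metric for $\alpha'\in(1/3,\alpha)$. By continuity of the rough integral of the smooth function $G_{n-1}$, it follows that $I_n\to I_{n-1}+1/n$. We fix $k=k_n$, and with it $\omega=\omega_n$, so large that:
\begin{itemize}
\item $k_n\ge2k_{n-1}$, $\omega_n\ge2\omega_{n-1}$ and $C_V/k_n\le2^{-n}$;
\item $|I_n-I_{n-1}-1/n|\le2^{-n}$;
\item the sums along $\pi_1,\dots,\pi_{n-1}$ change by at most $2^{-n}$ in this step.
\end{itemize}
We then choose $\pi_n$, of mesh at most $1/n$, so that the sum for $(G_n,\BY^{(n)})$ is within $2^{-n}$ of $I_n$.

Since $e_n(\tau)=(n\omega_n)^{-\alpha}\min(1,\omega_n\tau)$, we have $\sum_{n\ge N}e_n(\tau)\le CN^{-\alpha}\tau^\alpha$. A geometric lift in the plane is determined by the path and $\Y^{12}$. So by \eqref{loops}, $\BY^{(n)}$ converges to some $\BY$ in the $\alpha$-H\"older rough path metric. The lacunary series $G=\lim G_n$ lies in $\MC_b^{p-1}$, as $p-1$ is not an integer. Finally, $|S_{\pi_n}-I_n|\le2^{1-n}$, and $I_n-\sum_{i\le n}1/i$ converges.
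\end{proof}

\begin{theorem}[Optimality]\label{thm:sharp}
Let $\alpha\in(1/3,1/2)$, $T=2$ and $d_X=4$. There are a geometric $\alpha$-H\"older rough path, a time-independent $f\in\MC_b^{1/\alpha-1}$ and a bounded Borel $b$ such that the following hold with $\sigma$, $h$, $f'$ and $h'$ equal to zero.
\begin{enumerate}[(i)]
\item For every initial time and law, all weak solutions have the same law.
\item For some initial law, \eqref{Z} has uncountably many solutions, and exactly one of them has the form \eqref{rep}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\BY$ be trivial on $[0,1]$, and let it be the translate of the rough path of Lemma \ref{lem:div} on $[1,2]$. Write points as $(x,y,v)\in\R\times\R\times\mathbb C$. Choose $\chi:\R\to[0,1]$ in $\MC^3_b$, vanishing exactly on $(-\infty,0]$. Choose $\varrho\in C_c^\infty(\R)$ with $\varrho(1)=1$. Put $\Lambda=\chi(y)\varrho(|v|^2)$ and
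\[
f_1=(1,0,0),\qquad f_2=(0,0,i\Lambda G(x)v),\qquad b=\big(0,\mathbf 1_{\{t<1,\ x=0,\ |v|=1,\ y>0\}},0\big).
\]

(i) Let $(x,y,v)$ be a weak solution on $[t_0,2]$, and put $t_1=\max(t_0,1)$. By \eqref{sum}, $x_t=x_{t_0}+\delta Y^1_{t_0,t}$, the component $y$ solves its ordinary differential equation, and $v$ is constant up to $t_1$. With $\Xi_{s,t}=G(x_s)\delta Y^2_{s,t}+G'(x_s)\Y^{12}_{s,t}$, the one-step map sends $v_s$ to $v_se^{i\Lambda_s\Xi_{s,t}}+O(\ell^3)$. Hence
\[
v_t=v_se^{i\Lambda_s\Xi_{s,t}}+R_{s,t}
\]
with $R$ negligible. By Taylor's formula, $(1+|v_t|^2)^{1/2}$ has negligible increments. So $|v|$ is constant, and $\Lambda$ is constant after $t_1$.

Multiplying $R_{s,t}$ by $\MF_s$-measurable numbers of modulus one does not change $\MN_{s,t}(R)$. Telescoping and \eqref{sum} therefore give
\begin{equation}\label{vlim}
\E\Big|v_t-v_{t_1}\exp\Big(i\Lambda\sum_{[s,u]\in\pi}\Xi_{s,u}\Big)\Big|\to0
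\end{equation}
as the mesh of the partition $\pi$ of $[t_1,t]$ tends to zero.

Suppose $t_0<1$, and consider the event $\{x_{t_0}=0,\ |v_{t_0}|=1\}$. On this event the sum in \eqref{vlim} with $t=2$ is $S_\pi$, and $\Lambda=\chi(y_1)\in[0,1]$. Since $S_{\pi_{2n}}-S_{\pi_n}\to\log2$, we must have $e^{i\Lambda\log2}=1$. So $\Lambda=0$ and $y_1\le0$. As $y$ is nondecreasing, $b$ vanishes along the solution. It also vanishes off this event, and whenever $t_0\ge1$. Thus $y$ is always constant, and \eqref{vlim} determines the solution from its initial value.

(ii) Let $v$ be uniform on the unit circle. For $r\in[0,1]$ let $\mu^r_t$ be the law of
\[
\big(Y^1_t,\ (\min(t,1)-r)^+,\ v\big).
\]
This process is a weak solution of the equation with $f_2$ replaced by zero. By Theorem \ref{thm:sup}, $\mu^r$ solves the corresponding Zakai equation. The terms of $\mu^\natural$ that involve $f_2$ have coefficients $\mu^r_s(\Gamma_2\varphi)$, $\mu^r_s(\Gamma_1\Gamma_2\varphi)$ and $\mu^r_s(\Gamma_2\Gamma_\lambda\varphi)$. Each is the integral over the circle of an angular derivative, and so vanishes. Hence every $\mu^r$ solves \eqref{Z}, with the same initial law. Since $y$ is constant along weak solutions, only $\mu^1$ has the form \eqref{rep}.
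\end{proof}

\section{Rough and stochastic filtering along typical observation paths}

Let $d_X,d_B<\infty$. We work on a product $(\Omega',\MF'_t,\PP')\otimes(\Omega'',\MF''_t,\PP'')$, with expectations $\E'$, $\E''$ and $\E$. The first factor carries $B$ and $X_0$. The second carries a continuous martingale $Y$ with $Y_0=0$ and bounded $d\langle Y\rangle_t/dt$. A typical example is $dY=k(t,Y)\,dW$ with bounded $k$. The classical model is
\begin{equation}\label{model}
dX_t=b(t,X_t,Y_t)\,dt+\sigma(t,X_t,Y_t)\,dB_t+f(t,X_t,Y_t)\,dY_t,\qquad dZ_t=Z_th(t,X_t,Y_t)\,dY_t,
\end{equation}
with $Z_0=1$ and original measure $d\PP^o=Z_T\,d\PP$.

\begin{assP}
The functions $b,\sigma$ are bounded, Borel and uniformly Lipschitz in $x$. For some $\gamma\in(1,2)$, the function $F=(f,h)$ satisfies
\[
|F(t,\cdot,\cdot)|_\gamma\lesssim1,\qquad|F(t,\cdot,\cdot)-F(s,\cdot,\cdot)|_0\lesssim|t-s|^{\gamma/2}.
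\]
\end{assP}

Fix $\alpha\in(\frac1{1+\gamma},\frac12)$. Almost surely, the It\^o lift $\BY(\omega'')$ is an $\alpha$-H\"older rough path with bracket $\langle Y\rangle$. Insert $Y_t(\omega'')$ into the coefficients and put $F'=D_yF$. By interpolation, $D_{(x,y)}F$ is $\frac{\gamma-1}2$-H\"older in time. So Assumption S holds for almost every $\omega''$.

\begin{theorem}\label{thm:ae}
Let Assumption P hold. For all $\omega''$ outside one null set, the equations \eqref{Z} and \eqref{KS} driven by $\BY(\omega'')$ have exactly one solution for every initial time and every initial law. The solutions starting from $\mathrm{Law}(X_0)$ at time zero satisfy, almost surely,
\[
\mu_t(\varphi)=\E[\varphi(X_t)Z_t\mid\MF^Y_t],\qquad\vs_t(\varphi)=\E^o[\varphi(X_t)\mid\MF^Y_t].
\]
\end{theorem}

\begin{proof}
\emph{Step 1: freezing the observation.} Let $(X,Z)$ solve \eqref{model} from some initial time. We show that, for almost every $\omega''$, its section is a weak solution on $\Omega'$ together with its likelihood.

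Put $M=\int\sigma\,dB$. By Fubini's theorem and approximation with elementary integrands, almost every section of $M$ is the It\^o integral of the section of the integrand. The pair $R_{s,t}$ of remainders in Definition \ref{def:weak} equals
\[
\int_s^t\big(F_{r,\lambda}(X_r)-F_{s,\lambda}(X_s)-F^{(2)}_{s,\kappa\lambda}(X_s)\delta Y^\kappa_{s,r}\big)\,dY^\lambda_r ,
\]
up to a bracket term of $L^2$-norm $O(|t-s|^{3/2})$. In $L^2$ we have $\delta X_{s,r}=\delta M_{s,r}+f_s(X_s)\delta Y_{s,r}+O(r-s)$. Taylor's formula and the It\^o isometry then give
\[
R_{s,t}=DF_{s,\lambda}(X_s)\int_s^t\delta M_{s,r}\,dY^\lambda_r+O(|t-s|^{(1+\gamma)/2})\quad\text{in }L^2 .
\]
The first term has $L^2$-norm $O(t-s)$. Its conditional mean given $\MF'_s\otimes\MF''_T$ is zero. Indeed, this holds for its Riemann sums, because $M$ is a martingale for the filtration $\MF'_t\otimes\MF''_T$.

Computing $\MN$ on $\Omega'$, we conclude that $\E''\MN_{s,t}(R)\lesssim|t-s|^{(1+\gamma)/2}$. These bounds are summable over all dyadic intervals. So $R$ is weakly negligible for almost every $\omega''$, and Proposition \ref{prop:sig} proves the claim.

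\emph{Step 2: the stochastic flow.} Let $\eps$ be the deterministic exponent of Proposition \ref{prop:nf}. Choose $\eta<1$ and $\iota>0$ with $(1+\eps)\eta>1+\iota$. Let $D_n=2^{-n}T\mathbb Z\cap[0,T]$. For $s\in\bigcup_nD_n$, let $X^{s,x}$ solve \eqref{model} from $(s,x)$.

For every $m\ge2$ we have $\E\sup_t|X^{s,x}_t-X^{s,y}_t|^m\le C_m|x-y|^m$. By Kolmogorov's criterion we may take $X^{s,x}$ continuous in $x$. For $z\in\mathbb Z^{d_X}$, let $K_{s,z}$ be the $\eta$-H\"older constant of $x\mapsto X^{s,x}$ on the ball of radius $d_X+1$ about $z$. All its moments are bounded uniformly in $s$ and $z$. Summing $m$-th powers for large $m$ shows that
\[
\sup_n\ \sup_{s\in D_n}\ \sup_z\ 2^{-n\iota}(1+|z|)^{-1}K_{s,z}
\]
is integrable. So it has finite $\E'$-expectation for almost every $\omega''$.

Put $P_{s,t}\varphi(x)=\E'\varphi(X^{s,x}_t)$, and let $[u]$ be the least constant with $|u(x)-u(y)|\le[u](1+|x|)|x-y|^\eta$. From now on we fix $\omega''$ outside a null set and allow constants to depend on it. Then:
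\begin{enumerate}[(a)]
\item $[P_{s,t}\varphi]\lesssim2^{n\iota}|\varphi|_1$ for $s\in D_n$;
\item $X^{s,x}$ is a weak solution for all dyadic $s$ and rational $x$, by Step 1;
\item $P_{s,t}P_{t,\tau}=P_{s,\tau}$ for dyadic $s\le t\le\tau$.
\end{enumerate}
For rational $x$, (c) follows from the flow property and the $\PP'$-independence of $X^{t,\cdot}$ and $X^{s,x}_t$. It extends to all $x$ by continuity.

\emph{Step 3: comparison over one time step.} By \eqref{nf1} and \eqref{coef}, $\tilde\sigma$ is Lipschitz and $\tilde b$ is bounded in $\MC^\eps_b$. Fix $s<t$, and consider \eqref{ito} on $[s,t]$ with $\tilde b$ replaced by $J_{t-s}\tilde b$. The new drift is within $O(|t-s|^\eps)$ of $\tilde b$ and has Lipschitz constant $O(|t-s|^{-1})$. Let $Q_{s,t}(x,\cdot)$ be the law of $\Psi_t^{-1}(\xi'_t)$, where $\xi'$ solves this equation from $\xi'_s=\Psi_s(x)$. This kernel is weakly continuous in $x$.

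Now let $X$ be any square integrable weak solution, on any probability space. Solve for $\xi'$ on that space, starting from $\xi_s$. Gronwall's inequality gives $\|\xi_t-\xi'_t\|_{L^2}\lesssim|t-s|^{1+\eps}$. Also $\|X_t-X_s\|_{L^2}\lesssim1$. For bounded $u$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{onestep}
|\E u(X_t)-\E Q_{s,t}u(X_s)|\lesssim[u]\,(1+\|X_s\|_{L^2})\,|t-s|^{(1+\eps)\eta}.
\end{equation}
By (b) and continuity in $x$, for dyadic $s$ this gives
\[
|P_{s,t}u(x)-Q_{s,t}u(x)|\lesssim[u]\,(1+|x|)\,|t-s|^{(1+\eps)\eta}.
\]
So \eqref{onestep} also holds with $P$ in place of $Q$ when $s$ is dyadic.

\emph{Step 4: conclusion.} Let $X$ be a weak solution from an arbitrary point $(t_0,x)$. Let $\tau>t_0$ be dyadic, let $|\varphi|_1\le1$, and put $u_s=P_{s,\tau}\varphi$. For large $n$, let $s_1<\dots<s_N=\tau$ be the points of $D_n$ in $(t_0,\tau]$. Use \eqref{onestep} on $[t_0,s_1]$, and its version with $P$ on each $[s_j,s_{j+1}]$. By (a) and (c), the errors add up to
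\[
|\E\varphi(X_\tau)-Q_{t_0,s_1}u_{s_1}(x)|\lesssim2^{n(1+\iota-(1+\eps)\eta)}\to0 .
\]
The second term on the left does not depend on $X$. Hence all weak solutions from $(t_0,x)$ have the same marginals at dyadic times, and by continuity at all times.

Uniqueness of the marginals from every starting point implies uniqueness in law for \eqref{ito}; see \cite[Theorem 6.2.3]{SV79}. Theorem \ref{thm:uni} now gives uniqueness for \eqref{Z}, and Corollary \ref{cor} gives existence. Theorem \ref{thm:KS} transfers both to \eqref{KS}.

By Step 1 and Theorem \ref{thm:sup}, the solution from $\mathrm{Law}(X_0)$ is $\E'[\varphi(X_t)Z_t]$, with $(X,Z)$ as in \eqref{model}. This equals $\E[\varphi(X_t)Z_t\mid\MF^Y_t]$, since $(X_t,Z_t)$ is $\MF'_t\otimes\MF^Y_t$-measurable up to null sets. Bayes' formula identifies $\vs_t$.
\end{proof}

\appendix

\section{Straightening an almost flow}

Let $q\in(2,3]$ and $\theta\in(0,1]$. A map $\phi$ of a Hilbert space with $|\phi-\id|_q\le\frac12$ is invertible by the contraction principle. The chain rule gives
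\begin{equation}\label{comp}
|\phi^{-1}-\id|_q\le C|\phi-\id|_q,\qquad|u\circ\phi^{\pm1}|_r\le(1+C|\phi-\id|_q)\,|u|_r\quad(r=\theta,q).
\end{equation}
If $Du$ is bounded and Lipschitz and $\phi,\phi'$ are Lipschitz, then
\begin{equation}\label{comp2}
|u\circ\phi-u\circ\phi'|_\theta=\Big|\int_0^1Du\big(\phi'+r(\phi-\phi')\big)\,dr\;(\phi-\phi')\Big|_\theta\lesssim|\phi-\phi'|_\theta .
\end{equation}

\begin{lemma}\label{lem:mid}
Let $\phi_{s,t}$, $0\le s\le t\le T$, be maps of a separable Hilbert space such that, for some $\eps\in(0,1]$ and all $s\le u\le t$,
\[
|\phi_{s,t}-\id|_q\lesssim|t-s|^\eps,\qquad|\phi_{u,t}\circ\phi_{s,u}-\phi_{s,t}|_\theta\lesssim|t-s|^{1+\eps}.
\]
Then there are maps $\Psi_t$ with $\Psi_0=\id$, and a Borel map $g$, such that $|\Psi_t-\id|_q\le\frac12$, $|\Psi_t-\Psi_s|_0\lesssim|t-s|^\eps$, $|g_t|_\theta\lesssim1$ and
\[
\Delta_{s,t}:=\Big|\Psi_t\circ\phi_{s,t}-\Psi_s-\int_s^tg_r\,dr\Big|_0\lesssim|t-s|^{1+\eps\theta}.
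\]
If the maps $\phi_{s,t}-\id$ do not depend on a given coordinate, then neither do $\Psi_t-\id$ and $g_t$.
\end{lemma}

\begin{proof}
Let $\tau_n=2^{-n}T$ and $D_n=\tau_n\mathbb Z\cap[0,T]$. Fix a large $n_0$, and set $\Psi_t=\id$ for $t\in D_{n_0}$. If $n\ge n_0$ and $s<t$ are neighbours in $D_n$ with midpoint $m$, set
\[
\Psi_m=\tfrac12\big(\Psi_s\circ\phi_{s,m}^{-1}+\Psi_t\circ\phi_{m,t}\big).
\]
Let $M_n=\max_{t\in D_n}|\Psi_t-\id|_q$. Writing $\Psi\circ\phi-\id=(\Psi-\id)\circ\phi+(\phi-\id)$ and using \eqref{comp}, we get
\[
1+M_{n+1}\le(1+C\tau_n^\eps)(1+M_n),
\]
with $C$ independent of $n_0$. So $M_n\le\frac12$ for all $n$ if $n_0$ is large.

For such an interval $I=[s,t]$ put
\[
g_I=\frac{\Psi_t\circ\phi_{s,t}-\Psi_s}{t-s},\qquad e_I=\frac{\Psi_t\circ\phi_{m,t}\circ\phi_{s,m}-\Psi_t\circ\phi_{s,t}}{t-s}.
\]
By \eqref{comp2}, $|e_I|_\theta\lesssim\tau_n^\eps$. The definition of $\Psi_m$ gives the identities
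\[
g_{[s,m]}=g_I+e_I,\qquad g_{[m,t]}=(g_I+e_I)\circ\phi_{s,m}^{-1}.
\]
For either half $I'$ of $I$ we thus have $|g_{I'}|_\theta\le(1+C\tau_n^\eps)(|g_I|_\theta+C\tau_n^\eps)$. So the norms $|g_I|_\theta$ are uniformly bounded, and consequently $|g_{I'}-g_I|_0\lesssim\tau_n^{\eps\theta}$. The step functions equal to $g_I$ on the intervals of generation $n$ therefore converge uniformly. Their limit $g$ is Borel, with $|g_r|_\theta\lesssim1$ and $|g_r-g_I|_0\lesssim|I|^{\eps\theta}$ for $r$ inside $I$. This proves the bound on $\Delta$ for dyadic intervals.

On these intervals it follows that $|\Psi_t-\Psi_s|_0\lesssim|t-s|^\eps$. By dyadic chaining, $\Psi$ extends to $[0,T]$ with the same estimate. The bound $|\Psi_t-\id|_q\le\frac12$ is preserved under uniform limits.

For arbitrary $s\le u\le t$, the hypotheses and $|g_r\circ\phi_{s,u}-g_r|_0\lesssim|t-s|^{\eps\theta}$ give
\begin{equation}\label{subadd}
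\Delta_{s,t}\le\Delta_{s,u}+\Delta_{u,t}+C|t-s|^{1+\eps\theta}.
\end{equation}
Since $\Delta$ is bounded, we may assume $\tau_k\le t-s<2\tau_k$ with $k\ge n_0$. For $n\ge k$, let $s_n$ and $t_n$ be the first and last points of $D_n$ in $[s,t]$. Each of $[s_k,t_k]$, $[s_{n+1},s_n]$ and $[t_n,t_{n+1}]$ is a dyadic interval or a point. By \eqref{subadd}, $\Delta_{t_n,t}\le\Delta_{t_{n+1},t}+C\tau_n^{1+\eps\theta}$. As $\Delta_{t_n,t}\to0$, summing gives $\Delta_{t_k,t}\lesssim\tau_k^{1+\eps\theta}$. The same holds for $\Delta_{s,s_k}$, and two more applications of \eqref{subadd} bound $\Delta_{s,t}$.

The last assertion holds because composition, inversion and averaging preserve the property of commuting with translations in the given coordinate.
\end{proof}

\section{Superposition with a bounded potential}

We use the following theorem of Figalli and Trevisan \cite[Theorem 2.5]{Tre16}. Consider a second order diffusion operator on $\R^n$ with bounded Borel coefficients, possibly degenerate. Then every weakly continuous curve of probability measures that solves its Fokker--Planck equation is the family of marginals of a solution of its martingale problem.

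\begin{lemma}\label{lem:FK}
Let $\beta,\tilde\sigma,v$ be bounded and Borel on $[0,T]\times E$, and put $\mathcal A\psi=D\psi\,\beta+\frac12\sum_jD^2\psi(\tilde\sigma_j,\tilde\sigma_j)$. Let $\rho$ be a weakly continuous curve in $\mathcal M_F(E)$ with $\rho_0(1)=1$ and
\[
\rho_t(\psi)=\rho_0(\psi)+\int_0^t\rho_r(\mathcal A_r\psi+v_r\psi)\,dr,\qquad\psi\in\MC^3_b .
\]
Then $d\xi=\beta(\xi)\,dt+\tilde\sigma(\xi)\,dW$ has a weak solution with $\rho_t(\psi)=\E[\psi(\xi_t)\exp\int_0^tv_r(\xi_r)\,dr]$.
\end{lemma}

\begin{proof}
Multiplying $\rho_t$ by $e^{-Ct}$, we may assume $v=-k$ with $0\le k\le K$. Put $a=\tilde\sigma\tilde\sigma^\top$, and embed $E$ in $\R^{\mathbb N}$ by an orthonormal basis. Let $\rho^n_t$ be the projection of $\rho_t$ onto the first $n$ coordinates. It solves a finite-dimensional equation of the same type, with operator $\mathcal A^n-k^n$. The coefficients are the conditional expectations of the components of $\beta,a,k$, under $\rho_t(dx)\,dt$, given $t$ and the first $n$ coordinates. They obey the same bounds.

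We encode the killing by an extra variable $y\in\R$. Put
\[
m_t=\rho^n_t\otimes\mathbf 1_{y>0}\,e^{-y}dy+\Big(\int_0^tk^n_r\rho^n_r\,dr\Big)\otimes\delta_0 .
\]
This is a weakly continuous curve of probability measures. For a test function $\chi$ we have $\int_0^\infty\partial_y\chi\,e^{-y}dy=\int_0^\infty\chi\,e^{-y}dy-\chi(\cdot,0)$. So $m$ solves the Fokker--Planck equation of $\mathbf 1_{y>0}(\mathcal A^n-k^n\partial_y)$. Let $(\xi,\vartheta)$ solve the corresponding martingale problem with marginals $m_t$. Then $\vartheta_t=\vartheta_0-\int_0^t\mathbf 1_{\vartheta>0}\,k^n(\xi)\,dr$.

Let $\Omega_n=\{KT<\vartheta_0<KT+n\}$. Let $Q_n$ be the law of $\xi$ after reweighting by the probability density $n^{-1}e^{\vartheta_0}\mathbf 1_{\Omega_n}$. On $\Omega_n$ the process $\vartheta$ stays positive. So $Q_n$ solves the martingale problem for $\mathcal A^n$, with initial law $\rho_0^n$. For Borel $\psi\ge0$,
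\[
\E^{Q_n}\big[\psi(\xi_t)e^{-\int_0^tk^n(\xi)dr}\big]=n^{-1}\E\big[\psi(\xi_t)e^{\vartheta_t}\mathbf 1_{\Omega_n}\big].
\]
Since $\{KT<\vartheta_t<n\}\subset\Omega_n\subset\{0<\vartheta_t<KT+n\}$, we obtain
\begin{equation}\label{sandwich}
\Big(1-\frac{KT}n\Big)\rho^n_t(\psi)\le\E^{Q_n}\big[\psi(\xi_t)e^{-\int_0^tk^n(\xi)dr}\big]\le\Big(1+\frac{KT}n\Big)\rho^n_t(\psi).
\end{equation}
In particular the marginals of $Q_n$ are at most $C\rho^n_t$.

The coefficients are bounded, so the laws $Q_n$ are tight on $C([0,T];\R^{\mathbb N})$. Let $Q$ be a limit point. Its marginals are at most $C\rho_t$. Let $u$ be a component of $\beta$, $a$ or $k$, with conditional expectations $u^n$. Let $u'$ be bounded and continuous, and depend on time and finitely many coordinates. For large $n$,
\[
\E^{Q_n}\int_0^T|u^n-u'|(r,\xi_r)\,dr+\E^{Q}\int_0^T|u-u'|(r,\xi_r)\,dr\le C\int_0^T\rho_r(|u_r-u'_r|)\,dr .
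\]
The right side can be made arbitrarily small while keeping $|u'|_0\le|u|_0$. Hence the martingale property for smooth cylindrical test functions passes to $Q$. For the same reason, \eqref{sandwich} yields the required formula for $\rho_t$ under $Q$.

Under $Q$, the coordinates of $M=\xi-\xi_0-\int\beta(\xi)\,dr$ are continuous martingales with covariations $\int a^{ij}(\xi)\,dr$. The trace of $a$ is bounded, so by Doob's inequality $M$ is a continuous $E$-valued martingale. The representation theorem \cite[Theorem 8.2]{DPZ14} gives $M=\int\tilde\sigma(\xi)\,dW$ on an extension of the probability space.
\end{proof}

\begin{thebibliography}{CDFO13}
\small
\bibitem[AGS08]{AGS08} L.~Ambrosio, N.~Gigli, G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. 2nd ed., Birkh\"auser, 2008.
\bibitem[Bai15]{Bai15} I.~Bailleul. Flows driven by rough paths. \emph{Rev. Mat. Iberoam.} 31, 2015.
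\bibitem[BCLL26]{BCLL26} F.~Bugini, M.~Coghi, K.~L\^e, C.~Ling. Young parabolic PDEs and the martingale problem for Young SDEs. arXiv:2610.26291.
\bibitem[BDFT21]{BDFT21} C.~Bellingeri, A.~Djurdjevac, P.~K.~Friz, N.~Tapia. Transport and continuity equations with (very) rough noise. \emph{Partial Differ. Equ. Appl.} 2, 2021.
\bibitem[BFLZ25]{BFLZ25} F.~Bugini, P.~K.~Friz, K.~L\^e, H.~Zhang. Rough stochastic filtering. arXiv:2509.11825.
\bibitem[BFS25]{BFS25} F.~Bugini, P.~K.~Friz, W.~Stannat. Nonlinear rough Fokker--Planck equations. arXiv:2507.17469.
\bibitem[BL19]{BL19} A.~Brault, A.~Lejay. The non-linear sewing lemma I: weak formulation. \emph{Electron. J. Probab.} 24, 2019.
\bibitem[CDFO13]{CDFO13} D.~Crisan, J.~Diehl, P.~K.~Friz, H.~Oberhauser. Robust filtering: correlated noise and multidimensional observation. \emph{Ann. Appl. Probab.} 23, 2013.
\bibitem[Cla78]{Cla78} J.~M.~C.~Clark. The design of robust approximations to the stochastic differential equations of nonlinear filtering. In \emph{Communication Systems and Random Process Theory}, 1978.
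\bibitem[CP24]{CP24} D.~Crisan, \'E.~Pardoux. Uniqueness of the solution of the filtering equations in spaces of measures for general signal and observation processes. Preprint, 2024.
\bibitem[Dav08]{Dav08} A.~M.~Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express}, 2008. arXiv:0710.0772.
\bibitem[DFS17]{DFS17} J.~Diehl, P.~K.~Friz, W.~Stannat. Stochastic partial differential equations: a rough paths view on weak solutions via Feynman--Kac. \emph{Ann. Fac. Sci. Toulouse Math.} 26, 2017.
\bibitem[DPZ14]{DPZ14} G.~Da Prato, J.~Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}. 2nd ed., Cambridge University Press, 2014.
\bibitem[EK86]{EK86} S.~N.~Ethier, T.~G.~Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem[FH20]{FH20} P.~K.~Friz, M.~Hairer. \emph{A Course on Rough Paths}. 2nd ed., Springer, 2020.
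\bibitem[FHL21]{FHL21} P.~K.~Friz, A.~Hocquet, K.~L\^e. Rough stochastic differential equations. arXiv:2106.10340.
\bibitem[Fig08]{Fig08} A.~Figalli. Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients. \emph{J. Funct. Anal.} 254, 2008.
\bibitem[GLN25]{GLN25} L.~Galeati, J.-M.~Leahy, T.~Nilssen. On the well-posedness of (nonlinear) rough continuity equations. arXiv:2502.04982.
\bibitem[HL26]{HL26} Z.~Hao, K.~L\^e. Well-posedness of rough differential equations at the Krylov--R\"ockner integrability threshold. arXiv:2610.39153.
\bibitem[Hub26]{Hub26} F.~Huber. Systems of rough stochastic differential equations I: weak existence and Yamada--Watanabe. arXiv:2609.25231.
\bibitem[KO88]{KO88} T.~G.~Kurtz, D.~L.~Ocone. Unique characterization of conditional distributions in nonlinear filtering. \emph{Ann. Probab.} 16, 1988.
\bibitem[LSZ23]{LSZ23} D.~Lacker, M.~Shkolnikov, J.~Zhang. Superposition and mimicking theorems for conditional McKean--Vlasov equations. \emph{J. Eur. Math. Soc.} 25, 2023.
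\bibitem[LV07]{LV07} T.~Lyons, N.~Victoir. An extension theorem to rough paths. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 24, 2007.
\bibitem[Sha16]{Sha16} A.~V.~Shaposhnikov. Some remarks on Davie's uniqueness theorem. \emph{Proc. Edinb. Math. Soc.} 59, 2016. Correction: arXiv:1703.06598.
\bibitem[SV79]{SV79} D.~W.~Stroock, S.~R.~S.~Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.
\bibitem[Tre16]{Tre16} D.~Trevisan. Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. \emph{Electron. J. Probab.} 21, 2016.
\bibitem[XXY26]{XXY26} J.~Xiong, W.~Xu, Y.~Yang. Uniqueness and stability of nonlinear filtering equations with unbounded random coefficients. arXiv:2609.28985.
\bibitem[YW71]{YW71} T.~Yamada, S.~Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11, 1971.
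\end{thebibliography}

\end{document}
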